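\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\conv}{conv}

\title{Optimal Strong $\eps$-Nets and Covers for Halfplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong $\eps$-net for halfplanes is a subset of a planar point set that meets every halfplane containing more than an $\eps$ fraction of the points.
In 1988, Woeginger proved that $\ceil{2/\eps}-1$ points always suffice and that $2\ceil{1/\eps}-2$ points can be necessary.
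We close this gap by showing that the upper bound is the right answer for every $0<\eps<1$.
Equivalently, the best fraction that $k$ points can guarantee is exactly $2/(k+1)$.
This settles the case of even $k$, which Ashok, Azmi, and Govindarajan left open.

Our main result is exact for every number of points.
For $n$ points, the worst-case number needed to hit all halfplanes containing at least $m$ of them is $\floor{2n/(m+1)}$, except that it is three when $2n=3m+2$.
We also solve the dual problem.
For $n$ halfplanes, the worst-case number needed to cover all points lying in at least $m$ of them is $\floor{2n/(m+1)}$, with no exception.
\end{abstract}

\section{Introduction}

Many geometric algorithms replace a large point set by a few representatives.
A basic requirement is that the representatives should not overlook any region containing a large share of the data.
A subset that meets every such region from a prescribed family is called an \emph{$\eps$-net}, where $\eps$ is the share that counts as large~\cite{HW87}.
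We use the word \emph{strong} to stress that the representatives must be input points.
The size of these nets matters beyond its order of growth, since it controls the approximation factor of rounding algorithms for geometric hitting set~\cite{BG95,BGMR16}.

Halfplanes are among the simplest families for which the question is nontrivial, and they were among the first to be studied.
Woeginger~\cite{Woe88} showed that $\ceil{2/\eps}-1$ points suffice, and gave point sets that require $2\ceil{1/\eps}-2$; see also~\cite{PW90,KPW92}.
These bounds differ by one whenever $\eps$ lies in one of the intervals
\[
    [1/2,\,2/3),\qquad [1/3,\,2/5),\qquad [1/4,\,2/7),\qquad \dots
\]
The discrepancy is small, but it leaves the guarantee of every even-sized net undetermined.
Ashok, Azmi, and Govindarajan~\cite{AAG14} returned to the problem from this point of view.
They found that $k$ points guarantee the fraction $2/(k+1)$ and that this is optimal for odd $k$.
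For even $k$, including $k=2$, their bounds do not meet.

The gap comes from the way the known lower bound is built.
It places several curved clusters far from one another, and each cluster forces two points into the net.
Independent clusters of this kind only force an even number of points.
We instead let each cluster share a halfplane with its predecessor in a cyclic order, which forces any desired number.
The proofs are elementary, and they determine the answer for every finite input size.

\subsection{Our Results}

Let $\tau(n,m)$ be the least $s$ such that every set of $n$ points in the plane has a subset of at most $s$ points meeting all halfplanes that contain at least $m$ of the points.
Let $\tau^*(n,m)$ be the least $s$ such that every family of $n$ halfplanes has at most $s$ members covering all points that lie in at least $m$ of the halfplanes.

\medskip
\noindent
\textbf{The exact size of nets for halfplanes.}
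We prove that $\tau(n,m)=\floor{2n/(m+1)}$ for all $1\le m\le n$, apart from the pairs with $2n=3m+2$, where the value is three; see Theorem~\ref{thm:nets}.
It follows that the worst-case size of an $\eps$-net is $\ceil{2/\eps}-1$ and that the optimal guarantee of $k$ points is $2/(k+1)$; see Corollary~\ref{cor:eps} and Table~\ref{tab:bounds}.
The lower bounds carry over to disks.

\medskip
\noindent
\textbf{The exact size of covers by halfplanes.}
We prove that $\tau^*(n,m)=\floor{2n/(m+1)}$ for all $1\le m\le n$; see Theorem~\ref{thm:covers}.
Thus, the dual $\eps$-net problem also has the answer $\ceil{2/\eps}-1$.
This sharpens the bound of $2/\eps$ that Smorodinsky and Yuditsky~\cite{SY12} proved for $\eps\le 2/3$, and extends it to all $\eps$.

\medskip
\noindent
\textbf{The source of the parity gap.}
For lower halfplanes, the independent clusters are optimal; see Proposition~\ref{prop:lower}.
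Hence, the extra point is only forced when halfplanes in all directions are available.

\begin{table}[ht]
    \centering
    \begin{tabular}{@{}lccc@{}}
        \toprule
        $k$ & Previous lower bound~\cite{AAG14} & Upper bound~\cite{Woe88,KPW92} & Exact value (this work)\\
        \midrule
        $2$ & $3/5$ & $2/3$ & $2/3$\\
        $4$ & $1/3$ & $2/5$ & $2/5$\\
        $6$ & $1/4$ & $2/7$ & $2/7$\\
        even $k\ge 4$ & $2/(k+2)$ & $2/(k+1)$ & $2/(k+1)$\\
        \bottomrule
    \end{tabular}
    \caption{The largest fraction of the input that a halfplane can contain while avoiding the best $k$ input points, in the worst case.}
    \label{tab:bounds}
\end{table}

\medskip
After fixing notation in Section~\ref{sec:prelim}, we give the cyclic construction in Section~\ref{sec:pinwheels}.
Section~\ref{sec:nets} matches it with upper bounds and derives the consequences for $\eps$-nets.
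Section~\ref{sec:covers} treats the dual problem.

\subsection{Related work}

Haussler and Welzl~\cite{HW87} introduced $\eps$-nets and proved that families of bounded VC-dimension admit nets of size $O(\eps^{-1}\log \eps^{-1})$.
Koml\'os, Pach, and Woeginger~\cite{KPW92} showed that this order is optimal in general.
Linear size is possible for halfspaces in three dimensions~\cite{MSW90}, but not in four~\cite{PT13}.

Closest to our work are the bounds for halfplanes in~\cite{Woe88,PW90,KPW92,AAG14}.
Woeginger already showed that $\ceil{2/\eps}-1$ is optimal if the net must consist of vertices of the convex hull.
The remaining question was whether interior points can save one point.
We take two ingredients from these papers: clusters that are curved so that any one of their points can be cut off, and the double counting of halfplanes used in Lemma~\ref{lem:counting}.
Smorodinsky and Yuditsky~\cite{SY12} gave another proof of the upper bound through polychromatic colorings, which yields $\tau(n,m)\le \floor{2n/(m+1)}$ for odd $m$.
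Keszegh and P\'alv\"olgyi~\cite{KP19} extended their approach to pseudohalfplanes.

The combinatorial pattern behind our construction comes from voting theory.
Elkind, Lang, and Saffidine~\cite{ELS15} and Charikar et al.~\cite{CLRVW25} divide the candidates of an election into cyclically ordered classes, and use the fact that a small committee misses one class and has at most one member in a neighboring class.
This is how the fraction $2/(k+1)$ arises in their lower bounds.
Our contribution on this side is to realize the pattern with halfplanes.

Nets of a fixed small size have also been studied when their points may be placed freely~\cite{AAH09,MR09}.
For disks, Ashok et al.~\cite{AAG14} proved that two input points guarantee the fraction $2/3$, and Bus et al.~\cite{BGMR16} studied the leading constant for small $\eps$.

\section{Preliminaries}
\label{sec:prelim}

\noindent
\textbf{Nets and covers.}
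Halfplanes are closed unless we say otherwise.
An \emph{$m$-net} of a finite set $P\subseteq\R^2$ is a subset $Q\subseteq P$ that meets every halfplane containing at least $m$ points of $P$.
For $0<\eps<1$, an \emph{$\eps$-net} is an $m$-net with $m=\floor{\eps|P|}+1$.
We write $\varsigma_k$ for the supremum, over all finite $P$, of
\[
    \min_{\substack{Q\subseteq P\\ |Q|\le k}}\ \max_{\substack{H \text{ a halfplane}\\ H\cap Q=\varnothing}}\ \frac{|H\cap P|}{|P|}.
\]
Given a finite family of halfplanes, the \emph{depth} of a point is the number of members that contain it.
An \emph{$m$-cover} is a subfamily whose union contains every point of depth at least $m$.

\medskip
\noindent
\textbf{General position.}
In proving upper bounds, we assume that no three input points are collinear, and that the lines bounding the input halfplanes are pairwise nonparallel with no three concurrent.
Appendix~\ref{apx:prelim} explains why this loses no generality.

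\medskip
\noindent
\textbf{Two classical theorems.}
Helly's theorem states that a finite family of convex sets in the plane with no common point has at most three members with no common point.
Birch's theorem~\cite{Bir59}, the planar case of Tverberg's theorem~\cite{Tve66}, states that any $3r-2$ points in the plane can be partitioned into $r$ parts whose convex hulls share a point $z$.
Since the complement of a halfplane is convex, every open or closed halfplane containing $z$ contains a point of each part.

\section{Pinwheels}
\label{sec:pinwheels}

We first describe a single cluster.
Let $v$ be a point, and let $(x,y)$ be affine coordinates with origin $v$.
For an integer $N\ge1$ and a real $\delta>0$, the \emph{cluster of size $N$} at $v$ consists of the points $c_t=(\delta t,\delta^2t^2)$ for $t=1,\dots,N$.
For $u=0,1,\dots,N$, define the halfplane
\begin{equation}
    \label{eqn:cut}
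    H_u=\left\{(x,y) : y-2\delta u x+\delta^2u^2\ge \delta^2/2\right\}.
\end{equation}
At $c_t$, the left-hand side equals $\delta^2(t-u)^2$.
Hence, $H_0$ contains the whole cluster, and for $u\ge1$ the halfplane $H_u$ contains every point of the cluster except $c_u$.
As $\delta\to0$, the cluster shrinks to $v$ and the inequality in~\eqref{eqn:cut} tends to $y\ge0$.
Thus, for every point $w$ with $y(w)\neq0$, there is a neighborhood of $w$ with the following property for all small $\delta$.
It lies inside every $H_u$ if $y(w)>0$, and outside every $H_u$ if $y(w)<0$.

We now arrange the clusters in a cycle.
Let $s\ge3$, and let $v_1,\dots,v_s$ be the vertices of a regular $s$-gon with center $o$, indexed modulo $s$.
Fix $\lambda\in(0,1)$, and let $\ell_i$ be the line through $v_i$ and $(1-\lambda)v_{i-1}+\lambda v_{i-2}$.
This line has $v_{i-1}$ strictly on one side, and every vertex other than $v_{i-1}$ and $v_i$ strictly on the other.
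Choose affine coordinates $(x_i,y_i)$ with origin $v_i$ such that $\ell_i=\{y_i=0\}$ and $y_i(v_{i-1})>0$.
Using these coordinates, place a cluster $C_i$ of size $n_i\ge 1$ at $v_i$, and denote its halfplanes by $H_{i,u}$.
We take $\delta$ so small that the clusters are disjoint and each $H_{i,u}$ contains $C_{i-1}$ and misses every cluster other than $C_{i-1}$ and $C_i$.
We call $C_1\cup\dots\cup C_s$ a \emph{pinwheel}; see Figure~\ref{fig:pinwheel}.

\begin{figure}[ht]
    \centering
    \begin{tikzpicture}[scale=1.05, every node/.style={font=\small}]
        \fill[black!8] (-0.4,2.113)--(2.0,-0.963)--(2.7,-0.963)--(2.7,2.113)--cycle;
        \draw[black!45] (90:1.6)--(162:1.6)--(234:1.6)--(306:1.6)--(18:1.6)--cycle;
        \draw[thick] (-0.4,2.113)--(2.0,-0.963) node[below] {$\ell_i$};
        \foreach \a in {90,162,234,306,18} \fill (\a:1.6) circle (2pt);
        \node[above right] at (90:1.6) {$v_i$};
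        \node[right] at (18:1.6) {$v_{i-1}$};
        \node[below] at (306:1.6) {$v_{i-2}$};
        \node[left] at (162:1.6) {$v_{i+1}$};
        \fill (0,0) circle (1pt) node[left] {$o$};
        \begin{scope}[xshift=5cm, yshift=-1.1cm]
            \fill[black!8] (0.35,-0.3)--(3.15,2.9)--(3.15,3.4)--(0,3.4)--(0,-0.3)--cycle;
            \draw[thick] (0.35,-0.3)--(3.15,2.9);
            \foreach \p/\q in {0.7/0.2, 2.1/1.8, 2.8/3.2} \fill (\p,\q) circle (1.6pt);
            \draw[fill=white] (1.4,0.8) circle (1.6pt) node[below right] {$c_u$};
            \node at (0.9,2.5) {$H_{i,u}$};
        \end{scope}
    \end{tikzpicture}
    \caption{A pinwheel with five clusters, and a magnified view of $C_i$.
    A slight change of $\ell_i$ cuts off any prescribed point of $C_i$ while keeping the rest of $C_i$ and all of $C_{i-1}$.}
    \label{fig:pinwheel}
\end{figure}

The parameter $\lambda$ controls what happens at the center.
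As $\lambda\to0$, the line $\ell_i$ tends to the line through the side $v_{i-1}v_i$, so $y_i(o)<0$ for small $\lambda$.
We may then assume that no $H_{i,u}$ contains $o$.
If $s=3$, the value $\lambda=1/2$ makes $\ell_i$ a median of the triangle, so $y_i(o)>0$ for $\lambda=2/3$.
We may then assume that every $H_{i,u}$ contains $o$.

\begin{lemma}
    \label{lem:pinwheel}
    For every set $Q$ of at most $s-1$ points of a pinwheel, some $H_{i,u}$ avoids $Q$ and contains at least $n_{i-1}+n_i-1$ points of the pinwheel.
\end{lemma}

\begin{proof}
    Let $q_i=|Q\cap C_i|$.
    We claim that $q_{i-1}=0$ and $q_i\le1$ for some $i$.
    Otherwise, every index with $q_{i-1}=0$ is followed by an index with $q_i\ge2$.
    There would then be at least as many terms equal to two or more as terms equal to zero, giving $\sum_i q_i\ge s$.

    Fix such an $i$.
    If $q_i=0$, take $u=0$.
    If $q_i=1$, take $u$ to be the index of the point of $Q\cap C_i$.
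    In both cases, $H_{i,u}$ meets the pinwheel in $C_{i-1}\cup(C_i\setminus Q)$.
\end{proof}

\begin{proposition}
    \label{prop:pinwheel}
    Suppose that $s=\floor{2n/(m+1)}\ge3$.
    There is a pinwheel $P$ with $n$ points such that every set of at most $s-1$ of its points is avoided by a halfplane that contains at least $m$ points of $P$ and does not contain $o$.
\end{proposition}

\begin{proof}
    Take $\lambda$ small, and set $n_i=\floor{in/s}-\floor{(i-1)n/s}$.
    These numbers are periodic in $i$ with period $s$, and $n_1+\dots+n_s=n$.
    They are positive because $s\le n$.
    Moreover,
    \[
        n_{i-1}+n_i=\floor{\frac{in}{s}}-\floor{\frac{(i-2)n}{s}}\ge\floor{\frac{2n}{s}}\ge m+1 .
    \]
    The result follows from Lemma~\ref{lem:pinwheel}.
\end{proof}

With three clusters, the center can be put to use, since one extra point there increases all three counts at once.

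\begin{proposition}
    \label{prop:center}
    If $m\ge 1$ and $2n=3m+2$, then $\tau(n,m)\ge3$.
\end{proposition}

\begin{proof}
    We have $m=2t$ and $n=3t+1$ for an integer $t\ge1$.
    Let $P$ consist of $o$ and a pinwheel with $s=3$, $\lambda=2/3$, and clusters of size $t$.
    Consider $Q\subseteq P$ with $|Q|\le2$.

    If $o\notin Q$, Lemma~\ref{lem:pinwheel} gives a halfplane that avoids $Q$ and contains at least $2t-1$ points of the pinwheel.
    It also contains $o$, so it contains at least $m$ points of $P$.
    If $o\in Q$, two of the clusters are disjoint from $Q$.
    The line halfway between $o$ and the corresponding side of the triangle separates these $2t$ points from the rest of $P$.
    In neither case is $Q$ an $m$-net.
\end{proof}

\section{Nets for Halfplanes}
\label{sec:nets}

We now show that the two constructions are optimal.

\begin{theorem}
    \label{thm:nets}
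    For all $1\le m\le n$,
    \[
        \tau(n,m)=
        \begin{cases}
            3 & \text{if } 2n=3m+2,\\[2pt]
            \floor{\dfrac{2n}{m+1}} & \text{otherwise.}
        \end{cases}
    \]
\end{theorem}

The upper bound has two parts.
The first is the double counting of~\cite{Woe88,KPW92}, in which we keep track of the net points themselves.

\begin{lemma}
    \label{lem:counting}
    For all $1\le m\le n$, we have $\tau(n,m)\le\max\{3,\floor{2n/(m+1)}\}$.
\end{lemma}

\begin{proof}
    Fix a set $P$ of $n$ points.
    The vertices of $\conv(P)$ form an $m$-net.
    Among the $m$-nets that consist of such vertices, choose an inclusion-minimal one, and list its points in cyclic order as $q_1,\dots,q_s$.
    We may assume that $s\ge4$.
    By minimality, for each $i$ there is a halfplane $H_i$ that contains at least $m$ points of $P$ and meets the net only in $q_i$.

    We claim that $H_i\cap H_j\cap P=\varnothing$ whenever $i\ne j$ are not cyclically consecutive.
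    Let $L$ be the line through $q_{i-1}$ and $q_{i+1}$.
    It strictly separates $q_i$ from $q_j$.
    Since $q_{i-1}$ and $q_{i+1}$ are extreme points, $L\cap\conv(P)$ is the segment between them.
    Both $H_i$ and $H_j$ miss the endpoints of this segment, and hence miss the whole segment.
    Therefore, the convex sets $H_i\cap\conv(P)$ and $H_j\cap\conv(P)$ are disjoint from $L$.
    They contain $q_i$ and $q_j$, respectively, so they lie on opposite sides of $L$.
    This proves the claim.

    As $s\ge4$, any three indices include two that are not cyclically consecutive.
    Thus, every point of $P$ lies in at most two of the halfplanes, and each of the $s$ net points lies in exactly one.
    It follows that
    \[
        sm\le\sum_{i=1}^s|H_i\cap P|\le 2n-s,
    \]
    that is, $s\le 2n/(m+1)$.
\end{proof}

The second part handles nets of size two.

\begin{lemma}
    \label{lem:pair}
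    If $r\ge1$ and $n\ge3r-1$, then $\tau(n,n-r)\le2$.
\end{lemma}

\begin{proof}
    Apply Birch's theorem to $3r-2$ of the points, and let $z$ be a common point of the $r$ convex hulls.
    Some part $A$ has at most two points.
    If it has only one, add to it one of the unused points, of which there is at least one.

    A halfplane that avoids $A$ has an open complement containing $A$, and therefore containing $z$.
    This complement contains both points of $A$ and a point of each of the other $r-1$ parts.
    Hence, the halfplane contains at most $n-r-1$ points, and $A$ is an $(n-r)$-net.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nets}]
    Let $s=\floor{2n/(m+1)}$.
    If $s\ge3$, the result follows from Proposition~\ref{prop:pinwheel} and Lemma~\ref{lem:counting}.
    If $s=1$, then $m=n$, and any one point is an $m$-net.

    Suppose that $s=2$, so that $m<n$ and $2n\le3m+2$.
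    If $2n=3m+2$, combine Proposition~\ref{prop:center} with Lemma~\ref{lem:counting}.
    Otherwise, $r=n-m$ satisfies $n\ge3r-1$, and Lemma~\ref{lem:pair} gives a net of size two.
    A single point does not suffice for points in convex position, because a line separates any one of them from the other $n-1\ge m$.
\end{proof}

\medskip
\noindent
\textbf{Consequences for $\eps$-nets.}
Letting $n$ grow resolves the question discussed in the introduction.

\begin{corollary}
    \label{cor:eps}
    Let $0<\eps<1$.
    Every finite planar point set has an $\eps$-net for halfplanes of size at most $\ceil{2/\eps}-1$, and for every sufficiently large $n$ some set of $n$ points has no smaller one.
    Moreover, $\varsigma_k=2/(k+1)$ for every $k\ge1$.
\end{corollary}

\begin{proof}
    Let $m=\floor{\eps n}+1$, and let $s=\ceil{2/\eps}-1$ be the largest integer below $2/\eps$.
    Since $m+1>\eps n$, we have $\floor{2n/(m+1)}\le s$.
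    In the exceptional case $2n=3m+2$, we have $\eps n\le m<2n/3$, and hence $s\ge3$.
    Thus, $\tau(n,m)\le s$.
    Conversely, $s(m+1)\le s(\eps n+2)\le2n$ as soon as $n\ge 2s/(2-\eps s)$, and then $\tau(n,m)\ge s$.

    For $k\ge2$, the choice $\eps=2/(k+1)$ gives $s=k$, so $\varsigma_k\le2/(k+1)$.
    For $k=1$, this inequality is trivial.
    Every $\eps<2/(k+1)$ gives $s\ge k+1$, so $\varsigma_k\ge\eps$.
    Hence, $\varsigma_k=2/(k+1)$.
\end{proof}

The same proof applies with $m=\ceil{\eps n}$, so the answer does not change if the net must also meet the halfplanes containing exactly $\eps n$ points.
Any subset of a finite point set that is cut off by a halfplane is also cut off by a sufficiently large disk.
Thus, $k$ input points cannot guarantee a fraction below $2/(k+1)$ for disks either.
For $k=2$, this matches the upper bound of~\cite{AAG14}.

\medskip
\noindent
\textbf{Lower halfplanes.}
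A \emph{lower halfplane} consists of the points on or below a nonvertical line.
Let $\tau^-(n,m)$ be defined as $\tau(n,m)$, except that only lower halfplanes need to be hit.

\begin{proposition}
    \label{prop:lower}
    For all $1\le m\le n$, we have $\displaystyle\tau^-(n,m)=\floor{\frac{n}{m+1}}+\floor{\frac{n+1}{m+1}}$.
\end{proposition}

The proof, given in Appendix~\ref{apx:nets}, replaces the cycle in Lemma~\ref{lem:counting} by a path.
For $m=\floor{\eps n}+1$ and large $n$, the formula equals $2\ceil{1/\eps}-2$.
Thus, the old lower bound is the exact answer for lower halfplanes, and no construction using only these halfplanes could have closed the gap.

\section{Covers by Halfplanes}
\label{sec:covers}

Polarity exchanges points and halfplanes, but only after a choice of origin.
The covering problem is therefore not simply a restatement of Theorem~\ref{thm:nets}.
In fact, its answer is simpler.

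\begin{theorem}
    \label{thm:covers}
    For all $1\le m\le n$, we have $\tau^*(n,m)=\floor{2n/(m+1)}$.
\end{theorem}

Most of the work concerns covers of size two.
We start with the smallest case in which nets and covers behave differently, namely $n=4$ and $m=2$.

\begin{lemma}
    \label{lem:four}
    Any four halfplanes have a $2$-cover of size two.
\end{lemma}

\begin{proof}
    Write the halfplanes as $h_i=\{f_i\ge0\}$ for $i=1,\dots,4$, and let $g_i$ be the linear part of the affine function $f_i$.
    If no pair is a $2$-cover, then for every two-element set $S\subseteq\{1,2,3,4\}$ there is a point $x_S$ that lies in $h_i$ exactly when $i\in S$.
    Define
    \[
        d_2=x_{\{1,2\}}-x_{\{3,4\}},\qquad d_3=x_{\{1,3\}}-x_{\{2,4\}},\qquad d_4=x_{\{1,4\}}-x_{\{2,3\}}.
    \]
    Then $g_i(d_k)>0$ if $i\in\{1,k\}$, and $g_i(d_k)<0$ otherwise.

    Three vectors in the plane are linearly dependent, so $c_2d_2+c_3d_3+c_4d_4=0$ with coefficients that are not all zero.
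    After possibly negating the coefficients, either all are nonnegative, or exactly one of them, say $c_k$, is positive.
    In the first case, $g_1$ is positive on the left-hand side.
    In the second case, $g_k$ is positive on it.
    Both are contradictions.
\end{proof}

\begin{lemma}
    \label{lem:dual-pair}
    If $r\ge1$ and $n\ge\max\{2,3r-2\}$, then any $n$ halfplanes include two whose union contains every point that is missed by at most $r$ of them.
\end{lemma}

\begin{proof}
    We use induction on $r$.
    For $r=1$, any two halfplanes work, and for $(n,r)=(4,2)$ the statement is Lemma~\ref{lem:four}.
    In all other cases, $r\ge2$ and $n-3\ge\max\{2,3(r-1)-2\}$.

    Suppose first that the halfplanes have no common point.
    By Helly's theorem, some three of them have no common point.
    A point missed by at most $r$ halfplanes is then missed by at most $r-1$ of the remaining $n-3$, and the induction hypothesis applies to those.

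    Suppose now that the halfplanes have a common point.
    By general position, they have a common interior point, which we take as the origin.
    Each halfplane has the form $\{x:\ip{p}{x}\le1\}$ for a unique point $p\ne0$.
    These $n$ points are distinct, and no three are collinear.
    For $x\ne0$, the halfplanes that miss $x$ correspond to the points $p$ lying in the open halfplane
    \[
        G_x=\{p:\ip{p}{x}>1\}.
    \]
    It suffices to find two of the points such that every $G_x$ containing both contains at least $r+1$ of the points.

    Apply Birch's theorem to $3r-2$ of the points, and let $z$ be a common point of the $r$ convex hulls.
    If some part has exactly two points, they work as in the proof of Lemma~\ref{lem:pair}.
    Otherwise, the smallest part is the single point $z$.
    No other part is a single point, so each of the other $r-1$ parts has exactly three points.
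    Let $\{a,b,c\}$ be one of them.

    The point $z$ is interior to the triangle $abc$.
    Hence, the vectors $z-a$, $z-b$, and $z-c$ span the plane and satisfy a linear relation with positive coefficients.
    Write $-z$ as a linear combination of them, and add a multiple of this relation so that the smallest coefficient becomes zero.
    After renaming the vertices, we obtain
    \begin{equation}
        \label{eqn:cone}
        0=z+\alpha(z-a)+\gamma(z-c)\qquad\text{with }\alpha,\gamma\ge0 .
    \end{equation}
    If $G_x$ contained $z$ but neither $a$ nor $c$, the inner product of the right-hand side of~\eqref{eqn:cone} with $x$ would exceed one, which is impossible.
    Therefore, every $G_x$ containing $z$ and $b$ contains at least three of the points $z,a,b,c$.
    It also contains a point of each of the remaining $r-2$ parts, for a total of at least $r+1$.
    Thus, $z$ and $b$ are the required points.
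\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
    Let $s=\floor{2n/(m+1)}$.
    If $s=1$, then $m=n$, and the statement is immediate.

    If $s=2$, then $r=n-m\ge1$ and $n\ge\max\{2,3r-2\}$, so Lemma~\ref{lem:dual-pair} gives the upper bound.
    For the lower bound, take the $n$ halfplanes that define a convex $n$-gon, or two halfplanes with crossing boundaries if $n=2$.
    For each of them, some point lies outside it and inside the other $n-1\ge m$.

    Suppose that $s\ge3$.
    For $p\ne0$, let $p^*=\{x:\ip{p}{x}\ge1\}$.
    Every halfplane that avoids the origin has this form, and $x\in p^*$ holds exactly when $p\in x^*$.

    For the lower bound, take the pinwheel $P$ of Proposition~\ref{prop:pinwheel} with $o$ as the origin, and consider the family $\{p^*:p\in P\}$.
    Any $s-1$ points of $P$ are avoided by a halfplane $x^*$ that contains at least $m$ points of $P$.
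    The point $x$ has depth at least $m$ and lies in none of the corresponding $s-1$ halfplanes.

    For the upper bound, consider any $n$ halfplanes.
    If they cover the plane, Helly's theorem applied to their complements shows that at most $3\le s$ of them cover the plane.
    Otherwise, take an uncovered point as the origin, and write the family as $\{p^*:p\in P\}$.
    By Lemma~\ref{lem:counting}, $P$ has an $m$-net $Q$ of size at most $s$.
    If $x$ has depth at least $m$, then $x^*$ contains at least $m$ points of $P$, and hence contains some $q\in Q$.
    Thus, $x\in q^*$, and $\{q^*:q\in Q\}$ is an $m$-cover.
\end{proof}

The computation in the proof of Corollary~\ref{cor:eps} now gives the dual statement.

\begin{corollary}
    Let $0<\eps<1$.
    Among any $n$ halfplanes, at most $\ceil{2/\eps}-1$ suffice to cover all points of depth greater than $\eps n$.
    This bound is attained for every sufficiently large $n$.
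\end{corollary}

\section{Conclusion}

We determined the worst-case size of nets and covers for halfplanes for every input size and every threshold.
Both are given by $\floor{2n/(m+1)}$, apart from one family of exceptions for nets.
In particular, the upper bound $\ceil{2/\eps}-1$ cannot be improved for any $\eps$, even when the net may use interior points.
The point that earlier lower bounds missed is forced by arranging the clusters in a cycle.

Our exact results are specific to halfplanes.
For disks, pinwheels give lower bounds, but the counting in Lemma~\ref{lem:counting} does not extend.
We do not know whether three input points always meet every disk containing more than half of the points; the construction of Bus et al.~\cite{BGMR16} for this threshold uses ten.
It would also be interesting to find the exact size of nets for halfspaces in $\R^3$, and of subsets that must meet every large halfplane more than once.

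\appendix

\section{Deferred details for Section~\ref{sec:prelim}}
\label{apx:prelim}

\noindent
\textbf{Perturbing points.}
Every subset of a finite set $P$ that is cut off by a halfplane can be cut off by a halfplane whose boundary avoids $P$.
There are finitely many such subsets, so each of them is still cut off after any sufficiently small perturbation of $P$.
Consequently, an $m$-net of the perturbed set corresponds to an $m$-net of $P$.
The same argument applies to lower halfplanes, for which we may also make the horizontal coordinates distinct.

\medskip
\noindent
\textbf{Perturbing halfplanes.}
For every subfamily that is the set of all members containing some point, fix one such point as a witness.
Enlarge each halfplane slightly, so that every witness lies in the same members as before and on no boundary line.
Any sufficiently small further perturbation preserves the members containing each witness.
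An $m$-cover of the perturbed family covers all witnesses of depth at least $m$, and hence corresponds to an $m$-cover of the original family.

\section{Deferred details for Section~\ref{sec:nets}}
\label{apx:nets}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
    We begin with the upper bound.
    The vertices of the lower convex hull of $P$ meet every lower halfplane that meets $P$.
    Choose an inclusion-minimal subset of them that meets every lower halfplane with at least $m$ points, and list it from left to right as $q_1,\dots,q_s$.
    For each $i$, let $H_i$ be a lower halfplane with at least $m$ points that meets this subset only in $q_i$.

    For $i<s$, every point $p\in H_i\cap P$ lies strictly to the left of $q_{i+1}$.
    Otherwise, the segment $q_ip\subseteq H_i$ would pass through or above $q_{i+1}$, which would put $q_{i+1}$ in $H_i$.
    Similarly, for $i>1$, every point of $H_i\cap P$ lies strictly to the right of $q_{i-1}$.
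    Thus, the sets $H_i\cap P$ with $i$ odd are pairwise disjoint and contain no $q_j$ with $j$ even.
    It follows that
    \[
        \ceil{s/2}\,m+\floor{s/2}\le n .
    \]
    This implies both $\floor{s/2}(m+1)\le n$ and $\ceil{s/2}(m+1)\le n+1$, which together give the upper bound.

    For the lower bound, we use independent clusters as in~\cite{Woe88,KPW92}.
    Write $n=a(m+1)+b$ with $0\le b\le m$.
    At distinct points of an upward-opening parabola, place $a$ clusters of size $m+1$ and, if $b>0$, one cluster of size $b$.
    For each cluster, choose coordinates in which $\{y=0\}$ is the tangent to the parabola and $y$ is positive below it.
    For small $\delta$, the halfplanes in~\eqref{eqn:cut} are lower halfplanes and miss all the other clusters.
    A net must therefore contain two points of each cluster of size $m+1$, and one point of the remaining cluster if $b=m$.
    The total is $2a+1$ if $b=m$ and $2a$ otherwise, which equals $\floor{n/(m+1)}+\floor{(n+1)/(m+1)}$.
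\end{proof}

\end{document}
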